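# A short proof of global regularity for a planar fluid bounded by a viscoelastic beam

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breit proved that the two-dimensional Navier–Stokes equations, coupled to a viscoelastic beam on a curved boundary, have a strong solution until the boundary self-intersects or degenerates. We give a short proof that needs Stokes theory only in smooth, fixed domains. Local existence, uniqueness and continuation all follow from one linear estimate and one count of interpolation exponents. Uniqueness requires some regularity of the body force, which the original proof uses but the original statement omits. We show by an example that uniqueness is false without it.

## 1. Introduction

### 1.1 The theorem

Let $\mathbb T=\mathbb R/\mathbb Z$, and let $\varphi:\mathbb T\to\mathbb R^2$ be a smooth, regular, positively oriented simple closed curve. Write $a^\perp=(a_2,-a_1)$, $\ell=|\varphi'|$, $\tau=\varphi'/\ell$ and $n=\tau^\perp$, and define $k$ by $n'=k\tau$. For $\eta\in C^1(\mathbb T)$ put
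$$\varphi_\eta=\varphi+\eta n,\qquad N_\eta=(\partial_y\varphi_\eta)^\perp=(\ell+k\eta)n-\eta_y\tau .$$

Call $\eta$ *admissible* if $\varphi_\eta$ is injective and $\ell+k\eta>0$. This holds if $\|\eta\|_\infty<L$, the radius of a tubular neighbourhood of $\varphi$. An admissible curve bounds a domain $\Omega_\eta$ and has the same rotation index as $\varphi$. Hence $n_\eta=N_\eta/|N_\eta|$ is its outer normal.

As in [1], the physical constants are set to 1. With $\mathcal B=\partial_t^2-\partial_t\partial_y^2+\partial_y^4$, the system is
$$
\begin{aligned}
u_t+u\cdot\nabla u-\Delta u+\nabla\pi&=f,\qquad \operatorname{div}u=0&&\text{in }\Omega_{\eta(t)},\\
u\circ\varphi_\eta&=\eta_t n&&\text{on }\mathbb T,\\
\mathcal B\eta&=g-n\cdot\big[(\nabla u+\nabla u^\top-\pi\,\mathrm{Id})\circ\varphi_\eta\big]N_\eta&&\text{on }\mathbb T,
\end{aligned}\tag{1}
$$
with $(u,\eta,\eta_t)(0)=(u_0,\eta_0,\eta_1)$.

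A *strong solution* on a compact interval $I$ satisfies (1) almost everywhere, has $\eta(t)$ admissible for all $t\in I$, and obeys
$$\eta\in H^2(I;L^2)\cap H^1(I;H^2)\cap L^2(I;H^4),\qquad u,\nabla u,\nabla^2u,u_t,\pi,\nabla\pi\in L^2_{t,x}.$$
On a half-open interval we require this on every compact subinterval.

**Theorem 1.** Let $f\in L^2(0,T;L^2_{\rm loc}(\mathbb R^2))$ and $g\in L^2((0,T)\times\mathbb T)$. Let $\eta_0\in H^3(\mathbb T)$ be admissible, let $\eta_1\in H^1(\mathbb T)$, and let $u_0\in H^1(\Omega_{\eta_0})$ be divergence free with $u_0\circ\varphi_{\eta_0}=\eta_1n$.

**(a)** There is a strong solution on $[0,T]$, or on an interval $[0,T_*)$, $0<T_*\le T$, at whose end the boundary self-intersects or degenerates. The second case means the following.

- If $\eta$ is bounded, then $\eta(t)\to\eta_*$ in $C^1$ as $t\to T_*$, and $\eta_*$ is not admissible. Thus $\varphi_{\eta_*}$ is not injective, or at some $y$ we have $\partial_y\varphi_\eta\to0$ or $n\cdot n_\eta\to0$.
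- If $\eta$ is unbounded, then $\liminf_{t\to T_*}\min_y n\cdot n_\eta=0$.

**(b)** If $f\in L^2(0,T;H^1_{\rm loc}(\mathbb R^2))$, strong solutions are unique.

**(c)** Some such condition on $f$ is necessary. For the unit circle, zero initial data and $g=0$, there is a force $f\in\bigcap_{m<\infty}L^\infty(0,1;L^m(\mathbb R^2))$ with two different strong solutions on $[0,1]$.

### 1.2 Previous results

For a flat reference geometry, local strong solutions were constructed in [3, 4, 5]. Grandmont and Hillairet [2] proved global existence and absence of contact.

The curved case is Breit's theorem [1, Theorem 2.5], and I know of no other proof of it. That proof has three parts:

1. a Stokes theory in irregular domains, based on Sobolev multipliers;
2. a local existence theorem with an inhomogeneous divergence constraint;
3. a nonlinear acceleration estimate in the moving domain, obtained by testing with a material derivative.

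The three-dimensional extension [6] follows the same scheme. Undamped beams are treated in [7, 8] for flat geometry and in [9] for curved geometry. The paper [9] works in a higher regularity class and also uses the Stokes theory of [1].

Part (a) contains the existence assertion of [1], which assumes in addition $g\in L^2(0,T;H^1)$ and $\|\eta_0\|_\infty<L$.

**The uniqueness assertion of [1] needs a correction.** It is stated for all $f\in L^2(0,T;L^2_{\rm loc})$, and by (c) it is false in that generality. The contraction argument in [1, §4.3] uses $\sup_t\|\nabla f\|_{L^2}<\infty$. Part (b) needs only square integrability in time.

Our solution class is that of [1, Definition 2.4], with three points of convention.

- As in the proofs of [1], $\pi$ is the pressure in the momentum equation.
- We do not impose $\int\eta\,dy=0$. Incompressibility conserves $\int(\ell\eta+k\eta^2/2)\,dy$ instead.
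- The weak formulation in [1] corresponds to omitting $\nabla u^\top$ in (1). Everything below holds for that version too, and the term $k\eta_t^2$ in (13) then disappears.

### 1.3 What is new

We remove parts 1 and 3 of the original proof, and the inhomogeneous constraint in part 2. Two observations replace them.

- After a Piola transform, the divergence, the pressure gradient and the kinematic condition do not depend on the solution. The linear estimate then needs only *continuous* fluid coefficients. So we can linearise at a putative blow-up time, where the energy provides a $C^1$ limit of the boundary.
- The beam is one-dimensional. Given the energy bound, every lower-order geometric term is therefore controlled by the power $3/4$ of the top norm. Only the convection term is critical, as in a fixed domain.

Continuation thus follows from the estimate that gives local existence. The proof of (a) and (b) occupies Sections 2–5. Section 6 is independent of it.

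The individual devices are known. The change of variables is of Hanzawa type, as in [1]. The Piola transform is standard for moving domains [10] and is used for flat beams in [8]. Treating the damped problem as a parabolic system follows [4, 5, 11]. Testing the linear system with time derivatives, and exploiting the half derivative in the pressure trace, are as in [1, §4.2]. The contraction for a heavy beam is in the spirit of [3].

### 1.4 Tools

We use the Sobolev, Gagliardo–Nirenberg and trace inequalities, including the embedding
$$H^1(I;H^m)\cap L^2(I;H^{m+2})\subset C(I;H^{m+1}).\tag{2}$$
We also use three textbook results. In the first two, $O$ is a **smooth** bounded domain.

**(S1)** (Cattabriga; [12, Proposition I.2.2].) For $v\in H^2(O)$ and $p\in H^1(O)$,
$$\|v\|_{H^2}+\|p\|_{H^1}\le C\big(\|\Delta v-\nabla p\|_{L^2}+\|\operatorname{div}v\|_{H^1}+\|v\|_{H^{3/2}(\partial O)}+\|p\|_{L^2}\big).$$

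**(S2)** ([13, Chapter IV].) Let $F\in L^2((0,1)\times O)$ and let $v_0\in H^1_0(O)$ be divergence free. The problem $v_t-\Delta v+\nabla p=F$, $\operatorname{div}v=0$, $v|_{\partial O}=0$, $v(0)=v_0$ has a solution with $v\in H^1_tL^2\cap L^2_tH^2$ and $\nabla p\in L^2_{t,x}$. It depends linearly and boundedly on the data.

**(K)** (Krasnoselskii; [14, Theorem 4.4.1].) Let $\mathcal K$ be a nonempty closed bounded convex subset of a Banach space. On $\mathcal K$, let $\mathcal T_1$ be a contraction and let $\mathcal T_2$ be continuous with relatively compact range. If $\mathcal T_1\mathcal K+\mathcal T_2\mathcal K\subset\mathcal K$, then $\mathcal T_1+\mathcal T_2$ has a fixed point.

## 2. The equations on a smooth fixed domain

Fix an admissible $\eta_*\in C^1(\mathbb T)$. Constants in Sections 2–4 may depend on $\eta_*$ and on the chart constructed next. They do not depend on the time interval $I$, which is compact and has length $|I|\le1$.

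**The chart.** The map $(y,s)\mapsto\varphi(y)+sn(y)$ is injective on the graph of $\eta_*$. Near that graph its area element is $(\ell+ks)\,ds\,dy$, with $\ell+ks>0$. It is therefore a diffeomorphism on a neighbourhood of the graph.

Replace $s$ by $r=\ell s+ks^2/2-\bar r(y)$, where $\bar r$ is a smooth, sufficiently close uniform approximation of $\ell\eta_*+k\eta_*^2/2$. For some $\delta>0$ we obtain a smooth **area-preserving** chart
$$X(y,r)=\varphi(y)+S(y,r)n(y),\qquad |r|\le4\delta,\qquad S_r=\frac1{\ell+kS},$$
in which $\eta_*=S(\cdot,h_*)$ with $\|h_*\|_\infty<\delta$. Every $h\in C^1$ with $|h|\le\delta$ gives an admissible $\eta=S(\cdot,h)$.

Let $D$ be the smooth domain bounded by $X(\cdot,0)$, with outer normal $\nu$. Identify $\partial D$ with $\mathbb T$ and set $e=X_r(\cdot,0)$. Then $e\cdot\nu\,d\mathcal H^1=dy$ on $\partial D$.

Choose a smooth $\chi$ on $[-4\delta,0]$ that equals $0$ near $-4\delta$ and $1$ near $0$, with $0\le\chi'\le1/(2\delta)$. Define $\Phi_h:\overline D\to\overline{\Omega_\eta}$ by
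$$\Phi_h(X(y,r))=X\big(y,r+\chi(r)h(y)\big)\qquad(-4\delta\le r\le0),$$
and as the identity on the rest of $D$. It is a diffeomorphism whose Jacobian in the collar is $J=1+\chi'h\in[\frac12,\frac32]$.

With $M=\nabla\Phi_h$ and $P=M/J$, introduce unknowns $z=(v,p,h)$ by
$$u\circ\Phi_h=Pv,\qquad \pi\circ\Phi_h=p,\qquad \eta=S(\cdot,h).$$
The Piola identity gives $\operatorname{div}v=J(\operatorname{div}u)\circ\Phi_h$. On $\partial D$ we have $J=1$ and $Me=S_r(\cdot,h)n$, while $\eta_t=S_r(\cdot,h)h_t$. So the two constraints in (1) become linear:
$$\operatorname{div}v=0\ \text{ in }D,\qquad v=h_te\ \text{ on }\partial D.\tag{3}$$

**Spaces.** For $j=0,1,2$ put
$$|z|_j=\|v\|_{H^j(D)}+\|h_t\|_{H^j(\mathbb T)}+\|h\|_{H^{j+2}(\mathbb T)}.$$
Let $\mathbb E(I)$ be the Banach space of triples satisfying (3), with norm
$$\|z\|=\sup_I|z|_1+\big\||z|_2\big\|_{L^2(I)}+\|v_t\|_2+\|h_{tt}\|_2+\|p\|_{L^2_tH^1}.$$
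Here $\|\cdot\|_2$ is the space-time $L^2$ norm. Let $\mathbb F=L^2(I\times D)^2\times L^2(I\times\mathbb T)$.

By (2), the *state* $(v,h,h_t)$ is continuous in time with values in $H^1\times H^3\times H^1$. A state in this space is *compatible* if it satisfies (3).

**The equations.** For a symmetric positive definite matrix field $A$ and a function $\rho>0$, set
$$\hat A=\frac A{\sqrt{\det A}},\qquad \Delta_A=\sum_{i,j}(A^{-1})_{ij}\partial_i\partial_j,$$
$$\mathcal L_{A,\rho}z=\Big(\hat A(v_t-\Delta_Av)+\nabla p,\ \ \rho\,\mathcal Bh-p|_{\partial D}\Big).$$
Write $\mathcal L_h$ for this operator when $A=M^\top M$ and $\rho=S_r(\cdot,h)^2$.

Below, $c$ denotes any smooth tensor-valued function of $(x,h,h_y)$. Each occurrence of $b$ denotes one of $1,h_t,h_{yy}$. Functions of $y$ are regarded as functions on the collar. Outside the collar the equation is unchanged.

**Lemma 2.** As long as $|h|\le\delta$, the triple $(\eta,u,\pi)$ is a strong solution on $I$ if and only if $z\in\mathbb E(I)$ and
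$$\mathcal L_hz=\mathcal R(z)+\mathcal F(h),\qquad \mathcal F(h)=\big(M^\top f\circ\Phi_h,\ S_r(\cdot,h)g\big).\tag{4}$$
Here $\mathcal R$ is a finite sum of coefficients $c$ times the monomials
$$v\nabla v,\quad b\nabla v,\quad b_yv,\quad bbv,\quad bvv\quad\text{in }D;\qquad bb,\quad b_y,\quad\nabla v|_{\partial D}\quad\text{on }\mathbb T.\tag{5}$$

*Proof.* Up to finite sums, the chain rule gives
$$\nabla c=cb,\qquad\nabla^2c=cbb+cb_y,\qquad\partial_tc=cb+cb_y,\qquad\partial_t\Phi_h=cb.$$
For $U=u\circ\Phi_h=Pv$ we have
$$(\nabla u)\circ\Phi_h=\nabla U\,M^{-1},\quad u_t\circ\Phi_h=U_t-\nabla U\,M^{-1}\partial_t\Phi_h,\quad(\Delta u)\circ\Phi_h=\Delta_AU+cb\nabla U.$$
Multiply the momentum equation by $M^\top$. Since $M^\top P=\hat A$ and $M^\top(\nabla\pi)\circ\Phi_h=\nabla p$, we get the first component of (4).

Each of $\eta_{tt},\eta_{tyy},\eta_{yyyy}$ is $S_r$ times the same derivative of $h$, plus terms $cbb$ and $cb_y$. The viscous traction has the form $c\nabla v+cbv$, and $v=h_te$ on $\partial D$. The pressure contributes $p\,n\cdot N_\eta=p/S_r$. Multiplying the beam equation by $S_r$ gives the second component.

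These formulas and their inverses also identify the regularity classes. By (2), $b\in L^\infty_tH^1(\mathbb T)$, and the same holds with $\eta$ in place of $h$. So $h$ and $\eta$ have the same regularity. The derivatives $\partial_t\Phi_h$, $\nabla^2\Phi_h$ and $\nabla P$ are bounded, and $P_t,\nabla^2P\in L^\infty_tL^2$. Since $H^2(D)\subset L^\infty$, composition with $\Phi_h^{\pm1}$ and multiplication by $P^{\pm1}$ preserve the velocity class. The pressure class is preserved because $\Phi_h$ is bi-Lipschitz. ∎

## 3. The linear estimate

**Proposition 3.** Let $A\in C(\overline D)$ be symmetric positive definite and let $0<\rho\in C^1(\mathbb T)$. There are $K,T_0>0$ with the following property. If $|I|\le T_0$, then for every $(F,G)\in\mathbb F$ and every compatible initial state $z_0$, the equation $\mathcal L_{A,\rho}z=(F,G)$ has a unique solution $z\in\mathbb E(I)$, and
$$\|z\|\le K\big(|z_0|_1+\|(F,G)\|_{\mathbb F}\big).\tag{6}$$

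We first treat the fluid and the beam separately.

**Lemma 4.** For divergence-free $v\in H^2(D)$ and $p\in H^1(D)$,
$$\|v\|_{H^2}+\|p\|_{H^1}\le C\big(\|\hat A\Delta_Av-\nabla p\|_{L^2}+\|v\|_{H^{3/2}(\partial D)}+\|v\|_{H^1}+\|p\|_{L^2(\partial D)}\big).$$

*Proof.* If $A$ is constant, put $M=A^{1/2}$, $u(Mx)=Mv(x)/\det M$ and $\pi(Mx)=p(x)$. Then (S1) in the smooth domain $MD$ gives (S1) in $D$ with $\hat A\Delta_A$ in place of $\Delta$.

Now let $A$ be continuous. Each $x_0\in\overline D$ has a neighbourhood such that this version of (S1) holds for all pairs supported in it, because the error from replacing $A$ by $A(x_0)$ can be absorbed. A finite partition of unity gives the claim with $\|p\|_{L^2(D)}$ as its last term.

If the claim itself failed, there would be a sequence $(v_m,p_m)$ with left side $1$ and with the bracket on the right tending to $0$. Then $v_m\rightharpoonup0$ in $H^2$, so $\nabla p_m\rightharpoonup0$ in $L^2$. Every weak $H^1$ limit of $p_m$ is thus a constant with zero trace. Hence $p_m\to0$ in $L^2(D)$, which contradicts the estimate just proved. ∎

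Write $[h]=\|h_t\|_{L^2_tH^2}+\|h\|_{L^2_tH^4}$.

**Lemma 5.** The equation $\mathcal Bh=G_1+G_2$ with initial data $(h_0,h_1)$ has a unique solution, and
$$[h]\le C\big(\|h_0\|_{H^3}+\|h_1\|_{H^1}+\|G_1\|_2+|I|^{1/4}\|G_2\|_{L^2_tH^{1/2}}\big)$$
whenever the right side is finite.

*Proof.* Let $I$ start at $0$. For the Fourier mode $m\ne0$, put $\mu=(2\pi m)^2$ and $Y=(\mu\hat h,\hat h_t)$. Then
$$Y'=\mu\begin{pmatrix}0&1\\-1&-1\end{pmatrix}Y+\begin{pmatrix}0\\ \hat G_1+\hat G_2\end{pmatrix}.$$
The matrix has distinct eigenvalues with real part $-\frac12$. Duhamel's formula and Young's convolution inequality give
$$\mu\|Y\|_{L^2(I)}\le C\mu^{1/2}|Y(0)|+C\min(1,\mu|I|)\,\|\hat G_1+\hat G_2\|_{L^2(I)}.$$
Bound the minimum by $1$ for $G_1$ and by $(\mu|I|)^{1/4}$ for $G_2$. Then square and sum. For $m=0$, integrate twice in time. ∎

*Proof of Proposition 3.* Let $\mathbb E_0\subset\mathbb E(I)$ be the subspace with zero initial state.

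**Step 1: the estimate on $\mathbb E_0$.** Let $z\in\mathbb E_0$, $\mathcal L_{A,\rho}z=(F,G)$ and $d=\|(F,G)\|_{\mathbb F}$. Extend $z$ by zero to the past and apply (2) on an interval of length one. This bounds $\sup_I|z|_1$ by the other terms of $\|z\|$, so it suffices to estimate those.

The trace inequality $\|\nabla v\|^2_{L^2(\partial D)}\le C\|v\|_{H^1}\|v\|_{H^2}$ gives
$$\|v\|_{L^2_tH^1}+\|\nabla v\|_{L^2(I\times\partial D)}\le C|I|^{1/4}\|z\|.\tag{7}$$
Since $\mathcal Bh=G/\rho+p/\rho$ and $\|p/\rho\|_{H^{1/2}(\mathbb T)}\le C\|p\|_{H^1(D)}$, Lemma 5 gives
$$[h]\le Cd+C|I|^{1/4}\|z\|.\tag{8}$$

By (3), $\int_D\nabla q\cdot v=\int_{\mathbb T}qh_t$ for every fixed $q\in H^1(D)$. Differentiating in time shows that $\int_D\nabla p\cdot v_t=\int_{\mathbb T}ph_{tt}$. So the pressure cancels when we multiply the two equations by $v_t$ and $h_{tt}$:
$$\iint\hat Av_t\cdot v_t+\iint\rho h_{tt}^2=\iint(F+\hat A\Delta_Av)\cdot v_t+\iint(G+\rho h_{tyy}-\rho h_{yyyy})h_{tt}.$$

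Suppose for a moment that $A$ is smooth, and put $a_{ij}=(A^{-1})_{ij}\hat A$. Summing over $i,j$, we have for every element of $\mathbb E_0$
$$\iint\hat A\Delta_Av\cdot v_t=-\frac12\int_Da_{ij}\partial_iv\cdot\partial_jv\,\Big|_{t=\max I}-\iint(\partial_ia_{ij})\partial_jv\cdot v_t+\int_I\!\int_{\partial D}\nu_ia_{ij}\partial_jv\cdot e\,h_{tt}.$$
This is justified by mollifying in time, which preserves (3). The first term on the right is nonpositive, and the other two are controlled by (7).

For continuous $A$, use this identity with a smooth positive definite field within $\epsilon$ of $A$. The error is at most $C\epsilon\|z\|\|v_t\|_2$. We obtain
$$\|v_t\|_2+\|h_{tt}\|_2\le C(d+[h])+\big(C\epsilon+C_\epsilon|I|^{1/4}\big)\|z\|.\tag{9}$$

Finally, apply Lemma 4 at each time, using $v|_{\partial D}=h_te$ and $p|_{\partial D}=\rho\mathcal Bh-G$:
$$\|v\|_{L^2_tH^2}+\|p\|_{L^2_tH^1}\le C\big(d+[h]+\|v_t\|_2+\|h_{tt}\|_2+\|v\|_{L^2_tH^1}\big).$$
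With (7)–(9) this yields $\|z\|\le Cd+(C\epsilon+C_\epsilon|I|^{1/4})\|z\|$. Choosing first $\epsilon$ and then $T_0$ small proves (6) on $\mathbb E_0$.

**Step 2: existence for a heavy beam.** Let $A=\mathrm{Id}$ and $|I|=1$. For $w$ of mean zero on $\mathbb T$, define
$$Ew=\chi(r)w(y)X_r-\chi'(r)\Big(\int_0^yw\Big)X_y$$
in the collar, and $Ew=0$ elsewhere. This field is divergence free because the chart preserves area. It equals $we$ on $\partial D$, and $E$ is bounded from $H^j(\mathbb T)$ to $H^j(D)$ for $j=0,1,2$.

Fix $F$ and a compatible $z_0$. Let $Q\in L^2(I\times\mathbb T)$ have mean zero in $y$, and solve $\mathcal Bh=Q$ by Lemma 5. Compatibility gives $\int h_1\,dy=0$, so $h_t$ has mean zero at all times.

Apply (S2) to $v-Eh_t$. This solves $v_t-\Delta v+\nabla p=F$ together with (3) and the initial condition. Normalise $\int_{\mathbb T}p\,dy=0$. The resulting $z$ is linear in $(F,Q,z_0)$, and
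$$\|z\|\le C\big(\|F\|_2+\|Q\|_2+|z_0|_1\big).\tag{10}$$

Let $\bar G(t)=\int G\,dy$. For a large constant $\rho_0$, independent of the data, the map $Q\mapsto(G-\bar G+p|_{\partial D})/\rho_0$ is a contraction. At its fixed point, $(v,p-\bar G,h)$ solves $\mathcal L_{\mathrm{Id},\rho_0}z=(F,G)$. By restriction, $\mathcal L_{\mathrm{Id},\rho_0}:\mathbb E_0\to\mathbb F$ is onto for every $|I|\le1$.

**Step 3: continuity.** Join $(\mathrm{Id},\rho_0)$ to $(A,\rho)$ by a segment. The operators along it are norm continuous, uniformly in $I$. So the estimate of Step 1 at one point of the segment persists nearby, with the same $T_0$ and twice the constant. By compactness it holds with uniform $K$ and $T_0$ on the whole segment. The method of continuity shows that $\mathcal L_{A,\rho}:\mathbb E_0\to\mathbb F$ is an isomorphism.

For a general initial state, subtract the function given by (10) with $F=Q=0$. ∎

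## 4. The nonlinear terms

Since $h_*\in C^1$, Proposition 3 applies to $\mathcal L_*=\mathcal L_{h_*}$. Rewrite (4) as
$$\mathcal L_*z=\mathcal N(z)+\mathcal F(h),\qquad\mathcal N(z)=(\mathcal L_*-\mathcal L_h)z+\mathcal R(z).$$

Put $\omega(h)=\sup_I\|h-h_*\|_{C^1}$. We consider only functions with $\omega(h)\le\omega_0:=\delta-\|h_*\|_\infty$. On this set all coefficients are bounded and Lipschitz in $(h,h_y)$.

If $h$ and $\tilde h$ both equal $h_*$ at the initial time, integration in time gives
$$\omega(h)\le C|I|^{1/2}\|z\|,\qquad\sup_I\|h-\tilde h\|_{C^1}\le C|I|^{1/2}\|z-\tilde z\|.\tag{11}$$

**Lemma 6.** We have
$$\|\mathcal N(z)\|_{\mathbb F}\le C\big(\omega(h)+\|v\|_{L^4(I\times D)}\big)\|z\|+C|I|^{1/8}\big(1+\sup_I|z|_0\big)^3(1+\|z\|)^{3/4}.\tag{12}$$
If $h,\tilde h$ start from $h_*$ and $\|z\|,\|\tilde z\|\le R$, then
$$\|\mathcal N(z)\|_{\mathbb F}\le C_R|I|^{1/8},\qquad\|\mathcal N(z)-\mathcal N(\tilde z)\|_{\mathbb F}\le C_R|I|^{1/8}\|z-\tilde z\|.$$

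*Proof.* The term $(\mathcal L_*-\mathcal L_h)z$ is bounded by $C\omega(h)\|z\|$. Ladyzhenskaya's inequality $\|w\|_{L^4}^2\le C\|w\|_{L^2}\|w\|_{H^1}$ gives $\|\nabla v\|_{L^4(I\times D)}\le C\|z\|$. Hence $\|v\nabla v\|_2\le C\|v\|_{L^4(I\times D)}\|z\|$.

In the other monomials, discard the factors $b=1$. By the Gagliardo–Nirenberg inequalities on $\mathbb T$ and $D$, and the trace inequality, each quantity below is at most $C|z|_0^{1-\theta}|z|_2^\theta$.

| Quantity | $\theta$ |
|---|---|
| $\Vert v\Vert_{L^2}$ | $0$ |
| $\Vert b\Vert_{L^\infty}$, $\Vert v\Vert_{L^4}$ | $1/4$ |
| $\Vert\nabla v\Vert_{L^2}$ | $1/2$ |
| $\Vert b_y\Vert_{L^\infty}$, $\Vert\nabla v\Vert_{L^2(\partial D)}$ | $3/4$ |

For the spatial $L^2$ norms of the monomials in (5), the exponents therefore add up to at most
$$b\nabla v:\tfrac14+\tfrac12,\qquad b_yv:\tfrac34+0,\qquad bbv,\ bb:\tfrac14+\tfrac14,\qquad bvv:\tfrac14+\tfrac14+\tfrac14,\qquad b_y,\ \nabla v|_{\partial D}:\tfrac34.$$
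No total exceeds $3/4$. Hölder's inequality in time gives $\big\||z|_2^\theta\big\|_{L^2(I)}\le|I|^{(1-\theta)/2}\|z\|^\theta$, and (12) follows.

The second bound follows from (11), (12) and $\|v\|_{L^4(I\times D)}\le C|I|^{1/4}\|z\|$. For the third, change one factor or coefficient at a time. Use the same estimates for differences of factors, and (11) for differences of coefficients. ∎

**Lemma 7.** Let $B$ be a ball containing $D$ and the image of the chart. Then
$$\|\mathcal F(h)\|_{\mathbb F}\le C\big(\|f\|_{L^2(I\times B)}+\|g\|_{L^2(I\times\mathbb T)}\big),$$
and $\mathcal F$ is continuous in the norm of $C(I;C^1)$. If $f\in L^2(0,T;H^1(B))$, it is Lipschitz in that norm, uniformly in $I$.

*Proof.* The bound follows from $J\ge\frac12$. Continuity is clear for continuous $f$, and follows in general from the bound by density. For the last claim, differentiate $f\circ\Phi_{\tilde h+\lambda(h-\tilde h)}$ in $\lambda\in[0,1]$. All these maps are diffeomorphisms with Jacobian at least $\frac12$, so
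$$\|f\circ\Phi_h-f\circ\Phi_{\tilde h}\|_{L^2(D)}\le C\|\nabla f\|_{L^2(B)}\|h-\tilde h\|_\infty.\qquad∎$$

## 5. Proof of Theorem 1(a) and (b)

### Local existence

Take the chart at $\eta_*=\eta_0$, and let $z_0$ be the transformed initial state. Put
$$R=K(|z_0|_1+1),\qquad\mathcal K=\{z\in\mathbb E(I):z\text{ has initial state }z_0,\ \|z\|\le R\}.$$
For short $I$, this set is nonempty by Proposition 3, and $\omega(h)\le\omega_0$ on it by (11).

Let $\mathcal T_1z$ solve the linear problem for $\mathcal L_*$ with right side $\mathcal N(z)$ and initial state $z_0$. Let $\mathcal T_2z$ solve it with right side $\mathcal F(h)$ and zero initial state. For short $I$, Lemmas 6 and 7 show that $\mathcal T_1$ is a contraction and that $\mathcal T_1\mathcal K+\mathcal T_2\mathcal K\subset\mathcal K$.

The functions $h$ arising from $\mathcal K$ are bounded in $H^1(I;H^2)$. By Arzelà–Ascoli they are relatively compact in $C(I;C^1)$. So $\mathcal T_2$ is continuous with relatively compact range. Now (K) and Lemma 2 give a strong solution on $I$.

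### Uniqueness

Let $f\in L^2(0,T;H^1_{\rm loc})$, and suppose that two strong solutions have the same state at time $t_0$. Take the chart at $\eta(t_0)$. On short intervals $I$ starting at $t_0$, both norms are bounded by a fixed $R$. By (6), (11) and Lemmas 6 and 7,
$$\|z-\tilde z\|\le C_{R,f,g}|I|^{1/8}\|z-\tilde z\|.$$
So the solutions agree for a short time after $t_0$. Since states are continuous in time, they agree on their whole common interval. This proves (b).

### Energy

For a trace-free $2\times2$ matrix $Z$ one has $Z^\top a^\perp=-(Za)^\perp$. Differentiating the kinematic condition in $y$ therefore gives
$$n\cdot(\nabla u)^\top N_\eta=-n\cdot\big(\partial_y(\eta_tn)\big)^\perp=-k\eta_t.$$
Multiply the fluid equation by $u$ and the beam equation by $\eta_t$. Reynolds' transport formula holds in our class, as one sees by pulling back with $\Phi_h$. It yields
$$\frac12\frac d{dt}\Big(\int_{\Omega_\eta}|u|^2+\int_{\mathbb T}(\eta_t^2+\eta_{yy}^2)\Big)+\int_{\Omega_\eta}|\nabla u|^2+\int_{\mathbb T}\eta_{ty}^2=\int_{\Omega_\eta}f\cdot u+\int_{\mathbb T}(g\eta_t+k\eta_t^2).\tag{13}$$

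### Continuation

By local existence and Zorn's lemma, there is a strong solution on some $[0,T_*)$, $T_*\le T$, with no extension to a longer half-open subinterval of $[0,T]$.

**Suppose that $\eta$ is bounded.** Then the domains lie in a fixed ball. By (13) and Gronwall's lemma,
$$u\in L^\infty_tL^2\cap L^2_tH^1,\qquad\eta_t\in L^\infty_tL^2,\qquad\eta\in L^\infty_tH^2\qquad\text{on }(0,T_*).$$
Thus $\eta(t)$ converges in $L^2$ as $t\to T_*$. By interpolation it converges in $C^1$. Call the limit $\eta_*$. If $\eta_*$ is not admissible, (a) holds.

Otherwise take the chart at $\eta_*$. For times near $T_*$, the triple $z$ is defined, $|z|_0$ is bounded, and $h(t)\to h_*$ in $C^1$. The maps $\Phi_h$ are uniformly bi-Lipschitz, so
$$u\circ\Phi_h\in L^\infty_tL^2(D)\cap L^2_tH^1(D)\subset L^4_{t,x}.$$
Hence $v\in L^4_{t,x}$ up to time $T_*$.

We can therefore fix $t_0<T_*$, with $T_*-t_0\le T_0$, such that on every $I=[t_0,t]$, $t<T_*$, we have $\omega(h)\le\omega_0$ and
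$$KC\big(\omega(h)+\|v\|_{L^4(I\times D)}\big)\le\tfrac12,$$
where $C$ is the constant in (12). Then (6), (12) and Lemma 7 give
$$\|z\|\le C'+\tfrac12\|z\|+C'(1+\|z\|)^{3/4},$$
with $C'$ independent of $t$. The norm $\|z\|$ is finite for each $t<T_*$, so it is bounded independently of $t$.

Thus $z\in\mathbb E([t_0,T_*])$. The solution is strong on $[0,T_*]$, and its final state satisfies the hypotheses on the initial data. If $T_*<T$, local existence would extend it. Hence $T_*=T$.

**Suppose that $\eta$ is unbounded.** By (13), this requires $f\notin L^2((0,T)\times\mathbb R^2)$. Assume for contradiction that $n\cdot n_\eta$ has a positive lower bound. Then $|\eta_y|\le C(1+|\eta|)$, and Gronwall's lemma in $y$ gives
$$1+\max_y|\eta|\le C\big(1+\min_y|\eta|\big).$$
So $\min_y|\eta|\to\infty$ along a sequence of times. Since $n$ has degree one, the curves $\varphi+\eta n$ then enclose arbitrarily large discs. But incompressibility keeps $|\Omega_{\eta(t)}|$ constant. This contradiction proves (a). ∎

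## 6. Proof of Theorem 1(c)

We build a solution in which the unit disc moves upwards under a force symmetric about the horizontal axis. Its mirror image is a second solution.

This section uses one more classical fact. In a disc, the unforced Navier–Stokes equations with smooth tangential boundary velocity vanishing for $t\le0$ have a solution that is smooth up to the boundary and vanishes for $t\le0$. This is the two-dimensional regularity theory with all compatibility conditions satisfied; see [15, 16].

Let $\varphi(y)=n(y)=(\cos2\pi y,\sin2\pi y)$ and $\mathbf j=(0,1)$. Put $\varepsilon(t)=\exp(-1/t)$ for $t>0$ and $\varepsilon(t)=0$ for $t\le0$. Call a smooth function, defined for $|t|\le1$, *small* if it and each of its derivatives are $O(\varepsilon(t)^\alpha)$ for every $\alpha\in(0,1)$. Fix $\zeta\in C_c^\infty(0,\infty)$ equal to $1$ on $[\frac12,\frac32]$.

**Step 1: the motion.** Define
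$$\eta=\varepsilon n_2+\sqrt{1-\varepsilon^2n_1^2}-1.$$
This function is small, $|\eta|\le\varepsilon<\frac12$, and $\Omega_{\eta(t)}$ is the unit disc centred at $\varepsilon\mathbf j$.

At the point $\varphi_\eta-\varepsilon\mathbf j$ of the unit circle, prescribe the velocity $\eta_tn-\varepsilon'\mathbf j$. Differentiating $|\varphi_\eta-\varepsilon\mathbf j|^2=1$ in time shows that it is tangential. Write it as $\gamma(t,x)x^\perp$. It has the small divergence-free extension
$$\beta=(\nabla\psi)^\perp,\qquad\psi=\zeta(|x|)(|x|-1)\gamma(t,x/|x|).$$

Let $(w,p)$ be the smooth Navier–Stokes solution in the unit disc with these boundary values, where $p$ has mean zero. The energy estimate for $w-\beta$ is
$$\frac d{dt}\|w-\beta\|_{L^2}\le\|\nabla\beta\|_\infty\|w-\beta\|_{L^2}+\|\beta_t+\beta\cdot\nabla\beta-\Delta\beta\|_{L^2}.$$
Hence $\|w(t)\|_{L^2}=O(\varepsilon^\alpha)$ for every $\alpha<1$. On the cylinder over $[t-1,t]$, interpolate this bound with the bounds on arbitrarily high derivatives of $w$. This shows that $w$ is small. By the equation, so is $p$.

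Set
$$u=w(t,x-\varepsilon\mathbf j)+\varepsilon'\mathbf j,\qquad\pi=p(t,x-\varepsilon\mathbf j)-\varepsilon''x_2.$$
These satisfy the first two lines of (1) with $f=0$. Write the defect in the beam equation as
$$\mathcal B\eta+n\cdot\big[(\nabla u+\nabla u^\top-\pi\,\mathrm{Id})\circ\varphi_\eta\big]N_\eta=(\ell+k\eta)Q_0.$$
Then $Q(t,sn(y))=\zeta(s)Q_0(t,y)$ defines a small, compactly supported function on $\mathbb R^2$.

If $q\in L^2_tH^1(\mathbb R^2)$ equals $Q$ on $\partial\Omega_{\eta(t)}$, then $(\eta,u,\pi+q)$ is a strong solution with $f=\nabla q$, $g=0$ and zero initial data.

**Step 2: a symmetric force.** Split $Q=Q_{\rm ev}+Q_{\rm odd}$ according to parity in $x_2$. For $t>0$ let $\sigma$ be the truncation to $[-1,1]$ of
$$\frac{|x|^2+\varepsilon^2-1}{2\varepsilon x_2},$$
and put $q=Q_{\rm ev}+\sigma Q_{\rm odd}$. The function $\sigma$ is odd in $x_2$ and equals $1$ on $\partial\Omega_{\eta(t)}\setminus\{x_2=0\}$. Also $|Q_{\rm odd}|\le|x_2|\,\|\nabla Q\|_\infty$. So $q$ is continuous in $x$, is even in $x_2$, and equals $Q$ on $\partial\Omega_{\eta(t)}$.

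Off the axis, $\nabla\sigma$ vanishes outside the symmetric difference of the unit discs centred at $\pm\varepsilon\mathbf j$. That set has area $O(\varepsilon)$, and on it $|\nabla\sigma|\le C/(\varepsilon|x_2|)$. Thus $q(t,\cdot)$ is Lipschitz, and
$$\|\nabla q(t)\|_{L^m}\le C\big(1+\varepsilon^{-1+1/m}\big)\|Q(t)\|_{C^1}.$$
Since $Q$ is small, the right side is bounded in $t$ for each $m<\infty$.

The system and the data, including $f=\nabla q$, are invariant under the reflection $x_2\mapsto-x_2$, $y\mapsto-y$. The reflected triple is therefore a strong solution with the same data. Its domain is centred at $-\varepsilon(t)\mathbf j$, so the two solutions differ at every positive time. ∎

## References

1. D. Breit, *Regularity results in 2D fluid–structure interaction*, Math. Ann. 388 (2024); arXiv:2207.14159. Statements and numbering refer to the arXiv version.
2. C. Grandmont, M. Hillairet, *Existence of global strong solutions to a beam–fluid interaction system*, Arch. Ration. Mech. Anal. 220 (2016), 1283–1333.
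3. H. Beirão da Veiga, *On the existence of strong solutions to a coupled fluid–structure evolution problem*, J. Math. Fluid Mech. 6 (2004), 21–52.
4. J. Lequeurre, *Existence of strong solutions to a fluid–structure system*, SIAM J. Math. Anal. 43 (2011), 389–410.
5. C. Grandmont, M. Hillairet, J. Lequeurre, *Existence of local strong solutions to fluid–beam and fluid–rod interaction systems*, Ann. Inst. H. Poincaré C 36 (2019), 1105–1149.
6. D. Breit, P. R. Mensah, S. Schwarzacher, P. Su, *Ladyzhenskaya–Prodi–Serrin condition for fluid–structure interaction systems*, arXiv:2307.12273.
7. S. Schwarzacher, P. Su, *Existence of strong solutions for a perfect elastic beam interacting with Navier–Stokes equations*, arXiv:2308.04253.
8. Y. Liu, *Global strong solutions without contact for a viscous fluid interacting with a purely elastic beam*, arXiv:2610.22090.
9. D. Breit, P. R. Mensah, S. Schwarzacher, P. Su, *Well-posedness theorems in fluid–structure interaction: perfectly elastic shells*, arXiv:2605.14357.
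10. A. Inoue, M. Wakimoto, *On existence of solutions of the Navier–Stokes equation in a time dependent domain*, J. Fac. Sci. Univ. Tokyo Sect. IA 24 (1977), 303–319.
11. R. Denk, J. Saal, *$L^p$-theory for a fluid–structure interaction model*, Z. Angew. Math. Phys. 71 (2020).
12. R. Temam, *Navier–Stokes Equations: Theory and Numerical Analysis*, North-Holland, 1977.
13. H. Sohr, *The Navier–Stokes Equations: An Elementary Functional Analytic Approach*, Birkhäuser, 2001.
14. D. R. Smart, *Fixed Point Theorems*, Cambridge University Press, 1974.
15. O. A. Ladyzhenskaya, *The Mathematical Theory of Viscous Incompressible Flow*, 2nd ed., Gordon and Breach, 1969.
16. R. Temam, *Behaviour at time $t=0$ of the solutions of semi-linear evolution equations*, J. Differential Equations 43 (1982), 73–92.
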